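# Resistance Sparsifiers in Every Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-resistance between two nodes of a graph is the least $\ell_p^p$ cost of a unit flow between them. This family interpolates between shortest-path distance ($p=1$), effective resistance ($p=2$) and minimum cut ($p=\infty$). For every fixed $1<p<\infty$, we determine up to one logarithmic factor how many edges a reweighted subgraph needs in order to preserve all $p$-resistances within $1\pm\varepsilon$. The answer is $n/\varepsilon$ for $p\ge2$ and $n/\varepsilon^{1/(p-1)}$ for $p<2$. In the latter case the bounds match up to a constant once $\varepsilon$ is below a fixed power of $1/\log n$. The case $p=2$ of the upper bound is the conjecture of Dinitz, Krauthgamer and Wagner, proved by Chu et al. For $p<2$ the earlier bounds were polynomially superlinear in $n$, and for $p\le4/3$ they were trivial.

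The proof rests on a structural lemma that replaces expander decomposition. It holds for arbitrary edge weights and loses no factor depending on $n$. It also extends Foster's theorem, up to a constant, to all $p>1$.

## 1 Introduction

The number of edges needed to represent a graph depends on what the representation must preserve. Preserving the entire Laplacian quadratic form within $1\pm\varepsilon$ takes $\Theta(n/\varepsilon^2)$ edges [BSS12]. Dinitz, Krauthgamer and Wagner [DKW15] conjectured that $\tilde O(n/\varepsilon)$ edges suffice if only effective resistances matter, and proved this for dense regular expanders. Chu et al. [CGP+18] proved it for all graphs.

Effective resistance measures a unit flow in the $\ell_2$ norm. Using $\ell_p$ instead gives the *$p$-resistances*, which are used in clustering [AvL11] and were studied as *flow metrics* by Kalman and Krauthgamer [KK21]. The two ends of this family behave very differently. At $p=1$ we get shortest paths, and a complete bipartite graph cannot lose a single edge. At $p=\infty$ we get minimum cuts, whose values are all encoded by one tree [GH61].

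**Question 1.1.** For each $p$, how many edges does a reweighted subgraph need in order to preserve all $p$-resistances within $1\pm\varepsilon$?

The known proofs for $p=2$ use the linearity of electrical networks. General sampling methods for $\ell_p$ norms avoid linearity, but they pay at least $1/\varepsilon^2$, and for $p<2$ they also pay an extra power of $n$. We answer Question 1.1 for all $p$, up to a factor of at most $O(\log n)$.

### 1.1 Results and Techniques

Throughout, $1<p<\infty$ is fixed and $q=p/(p-1)$. Constants in $O$, $\Omega$ and $\lesssim$ depend only on $p$. Unless stated otherwise, $G(V,E,w)$ is a connected simple graph with $n$ nodes, $m$ edges and arbitrary positive weights. Orient its edges arbitrarily, and put $\nabla x(e)=x_u-x_v$ for $e=(u,v)$. A *demand* is a nonzero $b\in\mathbb R^V$ whose entries sum to zero.

**Definition 1.2 ($p$-Resistance).** The cost of a demand $b$ is
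$$R_G(b)=\min\{\|f\|_w^p:\nabla^{T}f=b\},\qquad\text{where }\ \|f\|_w^p=\sum_e w_e^{1-p}|f_e|^p .$$
The *$p$-resistance* between $s$ and $t$ is $R_G(s,t)=R_G(\mathbf 1_s-\mathbf 1_t)$.

For $p=2$ this is effective resistance. In general, $R_G^{1/p}$ is the flow metric $d_p$ of [KK21] for the weights $w^{1/q}$.

**Definition 1.3 (Sparsifier).** A *$(p,\varepsilon)$-sparsifier* of $G$ is a reweighted subgraph $H$ such that $|R_H(s,t)/R_G(s,t)-1|\le\varepsilon$ for all $s\ne t$.

Our main results are the following two theorems.

**Theorem 1.4.** For $0<\varepsilon<1/2$, every weighted graph has a $(p,\varepsilon)$-sparsifier whose number of edges is
$$O\!\left(\frac{n\log n}{\varepsilon}\right)\ \text{ if }p\ge2,\qquad\quad O\!\left(\frac n{\varepsilon^{1/(p-1)}}+\frac{n\log n}{\varepsilon^{2/p}}\right)\ \text{ if }p<2 .$$

**Theorem 1.5.** Let $\varepsilon$ be sufficiently small in terms of $p$.

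1. If $p\ge2$ and $n\ge1/\varepsilon$, some $n$-node graph needs $\Omega(n/\varepsilon)$ edges in every $(p,\varepsilon)$-sparsifier.
2. If $p<2$ and $n\ge\varepsilon^{-2q}$, some unweighted $n$-node graph needs $\Omega(n/\varepsilon^{1/(p-1)})$ edges in every $(p,\varepsilon)$-sparsifier.

The exponent of $1/\varepsilon$ is therefore exactly $\max\{1,1/(p-1)\}$, with a transition at effective resistance. For $p<2$, the first term of Theorem 1.4 dominates when $\varepsilon\le(\log n)^{-p(p-1)/(2-p)}$, and the two bounds then agree up to a constant. In the other regimes a gap of at most $O(\log n)$ remains. Our results concern size, and we make no claims about running time.

| Range | Earlier upper bound | Theorem 1.4 | Theorem 1.5 |
|---|---|---|---|
| $1<p\le4/3$ | $O(n^2)$ | $\tilde O(n/\varepsilon^{1/(p-1)})$ | $\Omega(n/\varepsilon^{1/(p-1)})$ |
| $4/3<p<2$ | $\tilde O(n^{q/2}/\varepsilon^{O(1)})$ [KK21] | $\tilde O(n/\varepsilon^{1/(p-1)})$ | $\Omega(n/\varepsilon^{1/(p-1)})$ |
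| $p=2$ | $\tilde O(n/\varepsilon)$ [CGP+18] | $O(n\log n/\varepsilon)$ | $\Omega(n/\varepsilon)$ |
| $2<p<\infty$ | $\tilde O(n/\varepsilon^2)$ [KK21] | $O(n\log n/\varepsilon)$ | $\Omega(n/\varepsilon)$ |

The logarithm in Theorem 1.4 comes only from a union bound over pairs. The underlying statement applies to arbitrary demands, which need not be known in advance.

**Theorem 1.6.** For every weighted graph $G$ and $0<\varepsilon,\delta<1/2$, there is a distribution over reweighted subgraphs $H$ such that every demand $b$ satisfies
$$\Pr\big[\,|R_H(b)/R_G(b)-1|\le\varepsilon\,\big]\ge1-\delta .$$
Each such $H$ has $O(n\varepsilon^{-1}\log\frac1\delta)$ edges if $p\ge2$, and $O(n\varepsilon^{-1/(p-1)}+n\varepsilon^{-2/p}\log\frac1\delta)$ edges if $p<2$.

One ingredient is of separate interest. Foster's theorem says that $\sum_{uv\in E}w_{uv}R_G(u,v)=n-1$ when $p=2$. Kalman and Krauthgamer bounded the analogous sum by $n-1$ for $p\ge2$, but only by $m$ for $p<2$. It is in fact always linear.

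**Theorem 1.7.** There is an absolute constant $C$ such that every weighted graph satisfies $\sum_{uv\in E}w_{uv}R_G(u,v)^{q-1}\le C\,9^q\,n$.

At the endpoint $p=\infty$ the dependence on $\varepsilon$ disappears. A Gomory–Hu tree need not be a subgraph, but a short argument from Jain's uncrossing lemma gives the following (see Appendix A.2).

**Proposition 1.8.** Every weighted graph on $n\ge2$ nodes has a reweighted subgraph with at most $2n-3$ edges and exactly the same minimum $s$–$t$ cut value for all $s,t$.

To prove Theorem 1.6, we repeatedly multiply the weights by random factors $1+z_e\in[0,2]$, a constant fraction of which are zero. The cost of a demand then changes by a term linear in $z$, plus the price of repairing the old optimal flow.

The repair is routed along edges whose weights we leave alone. At average degree $d$ it costs about $d^{-\min\{1,p-1\}}$, which explains the exponent in our theorems.

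The linear term would be about $d^{-1/2}$ under independent sampling, and this is too large for $p>3/2$. Our structural lemma shows that, after setting aside a fixed small fraction of the edges, the energy of *any* potential on an edge $uv$ is close to a function of $u$ plus a function of $v$. Such terms cancel when weighted degrees are preserved. On an expander one would prove this by comparing each potential with a global mean. We compare it with the median over the node's neighbors instead, and show that adjacent medians are close by mapping the graph randomly onto $O(n/d)$ of its nodes.

### 1.2 Related Work

The closest work is [KK21]. It obtains the bounds in the table by Lewis-weight sampling [CP15], proves a lower bound of $\Omega(n/\sqrt\varepsilon)$ for $p=2$, and asks for lower bounds when $p\neq2$. Its lower bound allows any graph on the same nodes, whereas ours concern subgraphs, as in [DKW15].

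For $p=2$, the use of exact degrees to reduce variance comes from spectral sketching [ACK+16, JS18, CGP+18]. Treating the first-order and second-order errors separately also appears in [JS18, CGP+18]. Lau, Wang and Zhou [LWZ25] reduced the logarithmic factors using discrepancy theory. These constructions rely on expander decompositions. The $\varepsilon^{-(q-1)}$ dependence has a counterpart in active $\ell_q$ regression [MMWY22, WY23], where the dependence on the dimension is $n^{q/2}$ for $q>2$.

Sparsification by repeated partial coloring follows Reis and Rothvoss [RR20], and our rounding is a variant of Rothvoss's Gaussian projection [Rot17]. Routing corrections along a reserved set of edges is also used for Eulerian sparsifiers in [PSZZ26].

## 2 Background Potentials

**Notation and terminology.** The *energy* of a potential $x\in\mathbb R^V$ is $\mathcal E_G(x)=\sum_ew_e|\nabla x(e)|^q$. Convex duality gives
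$$\tfrac1pR_G(b)=\max_x\Big\{\langle b,x\rangle-\tfrac1q\mathcal E_G(x)\Big\},\qquad R_G(b)^{1/p}=\max_{\mathcal E_G(x)\le1}\langle b,x\rangle .\tag{1}$$
If $x$ attains the first maximum, the optimal flow is $f_e=w_e|\nabla x(e)|^{q-2}\nabla x(e)$, and $\mathcal E_G(x)=\langle b,x\rangle=R_G(b)$. Moreover,
$$w_e^{1-p}|f_e|^p=f_e\nabla x(e)=w_e|\nabla x(e)|^q .\tag{2}$$

The *capacity* of a pair is $\operatorname{Cap}_G(s,t)=\min\{\mathcal E_G(x):x_s-x_t=1\}$, which equals $R_G(s,t)^{1-q}$ by (1). The *sensitivity* of an edge $e=uv$ is
$$\tau_e=\sup_{x:\ \mathcal E_G(x)>0}\frac{w_e|\nabla x(e)|^q}{\mathcal E_G(x)}=\frac{w_e}{\operatorname{Cap}_G(u,v)} .$$
Thus Theorem 1.7 is a bound on $\sum_e\tau_e$.

Sensitivities also make sense in disconnected multigraphs, where loops have sensitivity zero. Merging parallel edges does not change their sum. Let $\Gamma(n)$ be the supremum of $\frac1N\sum_e\tau_e$ over all weighted multigraphs on $N\le n$ nodes. Since $\tau_e\le1$, we have $\Gamma(n)\le n$. In this section $G$ is simple but may be disconnected.

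### 2.1 Medians of Neighborhoods

Fix an integer $D\ge1$, and let $U$ be the set of nodes with more than $D$ neighbors. For $u\in U$, choose $W_u>0$ so that
$$\pi_u(v)=\min\{w_{uv}/W_u,\ 1/D\}$$
is a probability distribution on the neighbors of $u$. This is possible by continuity.

Call an edge $uv$ *light* if $u,v\in U$ and $w_{uv}\le\min\{W_u,W_v\}/D$. Each node disqualifies at most $D$ edges, so at most $Dn$ edges are not light. The light edges at $u$ have total weight at most $W_u$.

Given a potential $x$, the *background* $\beta_u$ of $u\in U$ is a median of $x_v$ for $v\sim\pi_u$, say the smallest one. Put $h_u=x_u-\beta_u$. At least half of the mass of $\pi_u$ lies on nodes $v$ with $|x_u-x_v|\ge|h_u|$. Since $W_u\pi_u(v)\le w_{uv}$, we get
$$W_u|h_u|^q\le2\sum_vw_{uv}|x_u-x_v|^q,\qquad\text{and so}\qquad\sum_{u\in U}W_u|h_u|^q\le4\,\mathcal E_G(x).\tag{3}$$

For a light edge $e=uv$, define
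$$\sigma_e=\sup_{x:\ \mathcal E_G(x)>0}\frac{w_e|\beta_u-\beta_v|^q}{\mathcal E_G(x)} .$$
Our structural lemma says that passing from potentials to backgrounds gains a factor of $D$.

**Lemma 2.1.** With $c_q=2^{11}3^q$, we have $\sum_{e\text{ light}}\sigma_e\le c_q\,\Gamma(n)\,n/D$.

*Proof.* We use correlated sampling by exponential clocks. Give the nodes independent $\mathrm{Exp}(1)$ variables $\xi_v$. For $u\in U$, the minimum of $\xi_v/\pi_u(v)$ over neighbors $v$ has law $\mathrm{Exp}(1)$. It is independent of the minimizing node, whose law is $\pi_u$.

If this minimum is at most $1$, call the minimizing node the *anchor* $a(u)$. Otherwise leave $a(u)$ undefined. Each anchor is defined with probability at least $1/2$. All anchors lie in $T=\{v:\xi_v\le1/D\}$, and $\mathbb E|T|\le n/D$.

Let $(a',T')$ be an independent copy of $(a,T)$. Build a multigraph $\hat G$ on $T\cup T'$ as follows. For each light edge $e=(u,v)$ such that $a(u)$ and $a'(v)$ are both defined, join them by an edge of weight $w_e$. Let $\hat\tau_e$ be the sensitivity of this edge in $\hat G$, or zero if the edge is absent. Then
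$$\sum_e\mathbb E\hat\tau_e\le\Gamma(n)\,\mathbb E|T\cup T'|\le2\Gamma(n)n/D.\tag{4}$$

Fix $x$ with $\mathcal E_G(x)=1$, and put $M_u=\sum_v\pi_u(v)|x_u-x_v|^q$. We have $\sum_uW_uM_u\le2$. The triangle inequality along $a(u),u,v,a'(v)$ gives
$$\mathbb E\,\mathcal E_{\hat G}(x)\le3^{q-1}\sum_{uv\text{ light}}w_{uv}\big(M_u+|x_u-x_v|^q+M_v\big)\le3^q .$$
Hence $\mathcal E_{\hat G}(x)\le32\cdot3^q$ except with probability at most $1/32$.

Now fix a light edge $e=(u,v)$, and suppose $\beta_u>\beta_v$; the opposite case is symmetric. With probability at least $1/4$, the anchor $a(u)$ is defined and $x_{a(u)}\ge\beta_u$. Independently, with probability at least $1/4$, the anchor $a'(v)$ is defined and $x_{a'(v)}\le\beta_v$. So with probability at least $\frac1{16}-\frac1{32}$, the potential $x$ witnesses
$$\hat\tau_e\ge\frac{w_e|\beta_u-\beta_v|^q}{32\cdot3^q}.$$
The law of $\hat G$ does not depend on $x$. Taking the supremum over $x$ therefore gives $\sigma_e\le2^{10}3^q\,\mathbb E\hat\tau_e$, and (4) completes the proof. ∎

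### 2.2 Proof of Theorem 1.7

For a light edge $e=(u,v)$, write $\nabla x(e)=h_u-h_v+(\beta_u-\beta_v)$. By the first inequality in (3),
$$\tau_e\le3^{q-1}\Big(\frac{2w_e}{W_u}+\frac{2w_e}{W_v}+\sigma_e\Big).$$
The other edges have $\tau_e\le1$. Summing and using Lemma 2.1,
$$\frac1n\sum_e\tau_e\le D+2\cdot3^{q-1}+\frac{3^{q-1}c_q}{D}\,\Gamma(n).$$
Since $\Gamma$ is nondecreasing, the same bound on the average holds for graphs with fewer nodes. So the right side bounds $\Gamma(n)$ itself. Take $D=\lceil2\cdot3^{q-1}c_q\rceil$. As $\Gamma(n)$ is finite, rearranging gives $\Gamma(n)\le2D+4\cdot3^{q-1}\le C\,9^q$. ∎

From now on we write $\Gamma=\sup_n\Gamma(n)$, a constant.

### 2.3 Edge Energies Are Nearly Additive

**Lemma 2.2.** Let $F$ be a set of light edges, each with $\tau_e\lesssim1/D$ and $\sigma_e\lesssim1/D^2$. For $x$ with $\mathcal E_G(x)=1$, define $\rho\in\mathbb R^F$ by
$$\rho_{uv}=w_{uv}\big(|x_u-x_v|^q-|h_u|^q-|h_v|^q\big).$$
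Then $\|\rho\|_2\lesssim D^{-1/2-\min\{1/2,\,1/q\}}$.

*Proof.* For $e=uv\in F$, let $a_e\le A_e$ be the two numbers $w_e|h_u|^q$ and $w_e|h_v|^q$. Put
$$s_e=w_e|\beta_u-\beta_v|^q,\qquad S_e=w_e|\nabla x(e)|^q+a_e+A_e .$$
The triangle inequality gives $s_e\lesssim S_e$. By (3), lightness and the hypotheses,
$$S_e\lesssim1/D,\qquad\sum_FS_e\le5,\qquad s_e\lesssim1/D^2 .$$
Since $G$ is simple and $w_{uv}^2\le W_uW_v/D^2$, we also have
$$\sum_Fa_eA_e\le D^{-2}\Big(\sum_uW_u|h_u|^q\Big)^2\le16/D^2 .$$
Thus both pairs $(y,Y)=(s,S)$ and $(y,Y)=(a,A)$ satisfy
$$y_e\lesssim Y_e,\qquad\sum_Fy_eY_e\lesssim D^{-2},\qquad\sum_FY_e^2\lesssim D^{-1}.\tag{5}$$

We apply the inequality $\big||t|^q-|t'|^q\big|\le q|t-t'|\max\{|t|,|t'|\}^{q-1}$ twice. First replace $|x_u-x_v|$ by $|h_u-h_v|$, and then replace that by $\max\{|h_u|,|h_v|\}$. Together with $a_e\le a_e^{1/q}A_e^{1-1/q}$, this yields
$$|\rho_e|\lesssim s_e^{1/q}S_e^{1-1/q}+a_e^{1/q}A_e^{1-1/q}.$$

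It remains to bound $\sum_Fy_e^{2/q}Y_e^{2-2/q}$ under (5). If $q\le2$, each term is $\lesssim y_eY_e$, so the sum is $\lesssim D^{-2}$. If $q>2$, Hölder's inequality bounds the sum by
$$\Big(\sum_Fy_eY_e\Big)^{2/q}\Big(\sum_FY_e^2\Big)^{1-2/q}\lesssim D^{-1-2/q}.\qquad∎$$

## 3 Removing a Constant Fraction of the Edges

For $d\ge1$ and $r\ge1$, put
$$\zeta_r(d)=d^{-1/q}+\sqrt{r/d}.$$
We write $\|X\|_{L^r}=(\mathbb E|X|^r)^{1/r}$. This section proves the following single step.

**Theorem 3.1.** There is $d_0=d_0(p)$ with the following property. If $d=m/n\ge d_0$, then $G$ has a random connected reweighted subgraph $H$ with at most $\frac{127}{128}m$ edges such that, for every demand $b$ and every $1\le r\le d$,
$$\|R_H(b)/R_G(b)-1\|_{L^r}\lesssim\zeta_r(d)^{\min\{2,p\}}.$$

In the analysis, scale $b$ so that $R_G(b)=1$. Let $x$ and $f$ be its optimal potential and flow, and let $\mu_e$ be the common value in (2). Then $\sum_e\mu_e=1$ and $\mu_e\le\tau_e$.

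### 3.1 Repairing the Optimal Flow

Let $B$ be a connected spanning subgraph of $G$ with its original weights, and let $F$ be a set of edges outside $B$. We extend vectors $z\in\mathbb R^F$ by zero, and write $zf$ for the entrywise product. The quantity
$$Z(z)=R_B\big(\nabla^T(zf)\big)^{1/p}$$
is a seminorm in $z$.

**Lemma 3.2.** Let $z\in[-1,1]^F$, and let $H$ have weights $w_e(1+z_e)$. Then
$$0\le R_H(b)-1+(p-1)\langle z,\mu\rangle\lesssim Z(z)^p+Z(z)^{\min\{2,p\}}.$$

*Proof.* We have $\mathcal E_H(x)=1+\langle z,\mu\rangle$. Substituting $x$ into (1) for $H$ gives the left inequality, because $p/q=p-1$.

For the right inequality, let $\gamma$ be the optimal flow in $B$ for $\nabla^T(zf)$, so that $\|\gamma\|_w=Z(z)$. The flow $f+zf-\gamma$ routes $b$ and vanishes on deleted edges. Its cost in $H$ on an edge outside $B$ is $(1+z_e)\mu_e$. On edges of $B$ we use the standard inequality
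$$|t-t'|^p\le|t|^p-p|t|^{p-2}tt'+O\big(|t'|^p+\mathbf 1_{p>2}|t|^{p-2}t'^2\big).$$
Since $w_e^{1-p}|f_e|^{p-2}f_e=\nabla x(e)$, the linear terms sum to
$$-p\langle\nabla x,\gamma\rangle=-p\langle x,\nabla^T(zf)\rangle=-p\langle z,\mu\rangle .$$
The remainder terms sum to $O(Z(z)^p+\mathbf 1_{p>2}Z(z)^2)$, by Hölder's inequality and $\|f\|_w=1$. ∎

### 3.2 Reserving Edges for the Repair

**Lemma 3.3.** If $d\ge d_0$, there is $F_0\subseteq E$ with $|F_0|\ge m/4$ such that $B=G\setminus F_0$ is connected and the following holds. For every demand, every $F\subseteq F_0$ and every $r\ge1$, a standard Gaussian $g\in\mathbb R^F$ satisfies $\|Z(g)\|_{L^r}\lesssim\zeta_r(d)$.

We use Gaussian concentration in the following form: a seminorm $Z$ with Euclidean Lipschitz constant $L$ satisfies
$$\|Z(g)\|_{L^r}\le\mathbb EZ(g)+O(L\sqrt r),\qquad L=O(\mathbb EZ(g)).\tag{6}$$

*Proof for $p<2$.* We begin with the symmetry argument of [CLM+15]. Let $B_0$ contain each edge independently with probability $1/2$, and let $\tau_e'$ be the sensitivity of $e$ in $B_0\cup\{e\}$. This number does not depend on whether $e\in B_0$. By Section 2.2,
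$$\mathbb E\sum_{e\notin B_0}\tau'_e=\mathbb E\sum_{e\in B_0}\tau_e'\le\Gamma n .$$
Put $\theta=4\Gamma/d$, which is at most $1/2$ for large $d_0$. The set $F_0=\{e\notin B_0:\tau'_e\le\theta\}$ has expected size at least $m/2-m/4$. Fix an outcome with $|F_0|\ge m/4$.

For $e=uv\in F_0$ we have $\tau'_e=w_e/(w_e+\operatorname{Cap}_{B_0}(u,v))$. Since $B\supseteq B_0$, it follows that
$$\operatorname{Cap}_B(u,v)\ge\frac{w_e}{2\theta},\qquad\mu_e\le\tau_e\le\theta .\tag{7}$$
In particular the endpoints of each edge of $F_0$ are connected in $B$, so $B$ is connected.

Let $k^e$ be the optimal unit flow in $B$ between the endpoints of $e$, oriented like $e$. By (7), $\|k^e\|_w^p\le(2\theta/w_e)^{p-1}$. The flow $\sum_{e\in F}g_ef_ek^e$ routes $\nabla^T(gf)$. Because $p\le2$,
$$\mathbb EZ(g)^p\le\sum_{i\in B}w_i^{1-p}\Big(\sum_{e\in F}f_e^2(k^e_i)^2\Big)^{p/2}\le\sum_{e\in F}|f_e|^p\|k^e\|_w^p\le(2\theta)^{p-1}.$$
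Hence $\mathbb EZ(g)\lesssim d^{-1/q}$.

By (1), $L^2$ is the maximum of $\sum_Ff_e^2\,\nabla y(e)^2$ over $y$ with $\mathcal E_B(y)\le1$. For such $y$, (7) gives $w_e|\nabla y(e)|^q\le2\theta$ on $F$. Therefore
$$\sum_Ff_e^2\,\nabla y(e)^2=\sum_F\mu_e^{2/p}\big(w_e|\nabla y(e)|^q\big)^{2/q}\le\theta^{2/p-1}(2\theta)^{2/q}\lesssim\frac1d .$$
Now apply (6). ∎

*Proof for $p\ge2$.* We use two known results.

* **Subset selection** [AB13, Theorem 3.5]. If $v_1,\dots,v_m\in\mathbb R^N$ satisfy $\sum_iv_iv_i^T=I$, and $N<k\le m$, then some set $S$ of at most $k$ indices satisfies
$$\sum_{i\in S}v_iv_i^T\succeq\frac{(1-\sqrt{N/k})^2}{(1+\sqrt{m/k})^2}\,I .$$
* **Lewis weights** [Lew78, CP15]. For a matrix $M$ with nonzero rows, there is a positive diagonal matrix $\Lambda=\operatorname{diag}(\lambda_e)$ such that the orthogonal projection $\Pi$ onto the column space of $\Lambda^{1/2-1/q}M$ has $\Pi_{ee}=\lambda_e$.

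Apply the first result, with $k=\lfloor m/2\rfloor$, to the weighted edge vectors normalized by the Laplacian $L_G$. It gives a set $B_0$ of at most $m/2$ edges with $L_{B_0}\succeq cL_G$, for an absolute constant $c>0$.

It follows that $\mathcal E_{B_0}(y)\ge c\,\mathcal E_G(y)$ for every $y$. This is immediate for $q=2$. For $q<2$, apply the Laplacian inequality to the vectors $(\exp(i\omega y_u))_u$ and use Schoenberg's formula
$$|t|^q=\text{const}\cdot\int_0^\infty|\exp(i\omega t)-1|^2\,\omega^{-1-q}\,d\omega .$$
So every $B\supseteq B_0$ is connected, and $R_B\lesssim R_G$ by (1). It therefore suffices to route $\nabla^T(gf)$ in $G$.

Let $M=\operatorname{diag}(w^{1/q})\nabla$, and take its Lewis weights. They sum to $\operatorname{tr}\Pi=n-1$. Hence $F_0=\{e\notin B_0:\lambda_e\le4/d\}$ has at least $m/4$ edges.

In the coordinates $\varphi_e=w_e^{-1/q}f_e$, a flow has norm $\|\varphi\|_p$ and routes $M^T\varphi$. Define
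$$\gamma=\Lambda^{1/p-1/2}\,\Pi\,\Lambda^{1/2-1/p}(g\varphi).$$
Since $1/p-1/2=1/2-1/q$, we have $M^T\gamma=M^T(g\varphi)$, so $\gamma$ routes the required demand. Each $\gamma_i$ is a centered Gaussian with variance
$$\lambda_i^{2/p}\sum_{e\in F}\frac{\Pi_{ie}^2}{\lambda_i}\,\lambda_e^{1-2/p}\varphi_e^2 .$$
As $\Pi$ is an orthogonal projection, $\sum_e\Pi_{ie}^2=\lambda_i$. Jensen's inequality for the power $p/2\ge1$ now gives
$$\mathbb E\|\gamma\|_p^p\lesssim\sum_i\sum_{e\in F}\Pi_{ie}^2\,\lambda_e^{p/2-1}|\varphi_e|^p=\sum_{e\in F}\lambda_e^{p/2}|\varphi_e|^p\le(4/d)^{p/2}.$$
Thus $\mathbb EZ(g)\lesssim d^{-1/2}$, and (6) gives $\|Z(g)\|_{L^r}\lesssim\sqrt{r/d}$. ∎

### 3.3 Completing the Proof of Theorem 3.1

We need a random reweighting that deletes many edges, obeys linear constraints, and is as concentrated as a Gaussian. The proof of the next lemma is in Appendix A.1.

**Lemma 3.4.** Let $\mathcal V\subseteq\mathbb R^k$ be a subspace of dimension at least $3k/4$. There is a random $z\in\mathcal V\cap[-1,1]^k$ that always has at least $k/8$ coordinates equal to $-1$, and that satisfies
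$$\mathbb E\Phi(z)\le8\,\mathbb E\Phi(2\pi g)$$
for every convex $\Phi:\mathbb R^k\to[0,\infty)$, where $g$ is a standard Gaussian.

Assume $d_0\ge64$. Take $F_0$ and $B$ from Lemma 3.3, and apply Section 2.1 with $D=\lfloor d/16\rfloor$. Obtain $F$ from $F_0$ by discarding

* the edges that are not light,
* the edges with $\tau_e>16\Gamma/d$, and
* the light edges with $\sigma_e>16c_q\Gamma/(dD)$.

Each group has at most $m/16$ edges; for the last two, use $\sum_e\tau_e\le\Gamma n$ and Lemma 2.1. Hence $|F|\ge m/16\ge4n$, and $F$ satisfies the hypotheses of Lemma 2.2.

Consider the degree-preserving reweightings
$$\mathcal V=\Big\{z\in\mathbb R^F:\ \sum_{e\in F,\ e\ni u}w_ez_e=0\ \text{ for all }u\in V\Big\}.$$
This subspace has codimension at most $n\le|F|/4$. Draw $z$ from Lemma 3.4, and give $H$ the weights $w_e(1+z_e)$. Then $H$ contains $B$ and has lost at least $m/128$ edges. Its distribution does not depend on $b$ or $r$.

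Since $z\in\mathcal V$, we have $\sum_{uv\in F}z_{uv}w_{uv}(|h_u|^q+|h_v|^q)=0$. Hence $\langle z,\mu\rangle=\langle z,\rho\rangle$. Lemmas 3.4 and 2.2 give
$$\|\langle z,\mu\rangle\|_{L^r}\lesssim\sqrt r\,\|\rho\|_2\lesssim\sqrt{r/d}\cdot d^{-\min\{1/2,\,1/q\}}\le\zeta_r(d)^2 .$$
For $s\in\{p,\min\{2,p\}\}$, Lemmas 3.4 and 3.3 give
$$\|Z(z)^s\|_{L^r}=\|Z(z)\|_{L^{sr}}^s\lesssim\zeta_r(d)^s .$$
Finally, $r\le d$ implies $\zeta_r(d)\le2$, so each of these bounds is $\lesssim\zeta_r(d)^{\min\{2,p\}}$. The theorem follows from Lemma 3.2. ∎

## 4 $p$-Resistance Sparsification

*Proof of Theorem 1.6.* Let $r=\lceil\ln(1/\delta)\rceil$. For a large constant $K=K(p)$, put
$$d_*=\begin{cases}Kr/\varepsilon,&p\ge2,\\[2pt] K\big(\varepsilon^{-1/(p-1)}+r\varepsilon^{-2/p}\big),&p<2.\end{cases}$$
Then $d_*\ge\max\{r,d_0\}$. By increasing $K$, we can make $\zeta_r(d_*)^{\min\{2,p\}}$ an arbitrarily small multiple of $\varepsilon$.

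Let $m_j=(128/127)^jd_*n$, and choose $J\ge0$ with $m\le m_J$. For $j=J,J-1,\dots,1$, apply Theorem 3.1 if the current graph has more than $m_{j-1}$ edges, and otherwise do nothing. By induction, at most $m_{j-1}$ edges remain after stage $j$. The final graph $H$ therefore has at most $d_*n$ edges.

Fix $b$, and let $\varepsilon_j$ be the relative change in its cost at stage $j$. Theorem 3.1 applies conditionally on the earlier stages, and its bounds decrease geometrically in $j$. So for large $K$,
$$\Big\|\sum_j|\varepsilon_j|\Big\|_{L^r}\le O(1)\sum_{j\ge1}\zeta_r(m_{j-1}/n)^{\min\{2,p\}}\le\frac{\varepsilon}{6}.$$
By Markov's inequality, $\sum_j|\varepsilon_j|\le\varepsilon/2$ except with probability at most $3^{-r}\le\delta$. On this event, $R_H(b)/R_G(b)=\prod_j(1+\varepsilon_j)$ lies in $[1-\varepsilon,1+\varepsilon]$. ∎

*Proof of Theorem 1.4.* Apply Theorem 1.6 with $\delta=1/n^2$, and take a union bound over the pairs of nodes. ∎

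## 5 Lower Bounds

A sparsifier can choose new weights to compensate for deleted edges. In both constructions, we first use some resistances to constrain the weights. We then show that other resistances expose the deletions. Note that a $(p,\varepsilon)$-sparsifier preserves capacities within $1\pm O(\varepsilon)$.

### 5.1 Proof of Theorem 1.5 for $p<2$

Let $G$ be the unweighted complete bipartite graph with sides $X$ and $Y$, of sizes $k=\lceil\varepsilon^{1-q}\rceil$ and $\ell=n-k$. Our assumptions give $\ell\ge k\varepsilon^{-q}$ and $\ell\ge n/2$.

Two nodes of $X$ have capacity $2^{1-q}\ell$. Indeed, each common neighbor contributes energy at least $2^{1-q}$, and placing all other nodes at the midpoint attains this. Arguing likewise for $Y$, we find that $R_G=2\ell^{1-p}$ within $X$ and $R_G=2k^{1-p}$ within $Y$.

Let $H$ be a $(p,\varepsilon)$-sparsifier. For $y\in Y$, let $W_y$ be its weighted degree in $H$ and $d_y$ its number of neighbors in $H$. Write its edge weights as $W_yP_{yi}$ for $i\in X$, so that $\sum_iP_{yi}=1$.

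**Step 1: the pairs in $Y$ determine the degrees.** By Hölder's inequality, a unit flow out of $y$ costs at least $W_y^{1-p}$ on the edges at $y$. Equality holds when it is split in the proportions $P_{yi}$.

To route from $y$ to $y'$, use these proportional flows at both ends. The remaining demand is a difference of two probability distributions on $X$, and so a convex combination of pair demands. The triangle inequality for $\|\cdot\|_w$ gives
$$0\le R_H(y,y')^{1/p}-\big(W_y^{1-p}+W_{y'}^{1-p}\big)^{1/p}\le\max_{i,i'\in X}R_H(i,i')^{1/p}.$$
Since $(k/\ell)^{1/q}\le\varepsilon$, the right side is $O(\varepsilon)\,(2k^{1-p})^{1/p}$. Thus
$$W_y^{1-p}+W_{y'}^{1-p}=2k^{1-p}(1\pm O(\varepsilon))\qquad\text{for all }y\ne y'.$$
Applying this to the three pairs among any three nodes shows that $W_y=k(1\pm O(\varepsilon))$ for every $y$.

**Step 2: the pairs in $X$ force many neighbors.** Choose distinct $i,i'\in X$ uniformly at random. Give them potentials $1$ and $-1$, and give the rest of $X$ potential $0$.

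If $y$ is adjacent in $H$ to both or neither of $i,i'$, give it potential $0$. Its edges then have energy $W_y(P_{yi}+P_{yi'})$. If $y$ is adjacent to exactly one of them, with proportion $P$, choose its potential optimally. Its edges then have energy at most
$$W_y\min_{t\in[0,1]}\big\{P(1-t)^q+t^q\big\}=W_yP\,(1+P^{p-1})^{1-q}\le W_y\big(P-\tfrac12P^p\big),$$
where the last step uses $q\ge2$.

Given that one chosen node is a particular neighbor of $y$, the other is a non-neighbor with probability at least $1-d_y/k$. Also $\sum_iP_{yi}^p\ge d_y^{1-p}$. So the expected energy is at most
$$\frac2k\sum_yW_y(1-\Delta_y),\qquad\text{where }\ \Delta_y=\tfrac12\Big(1-\frac{d_y}k\Big)d_y^{1-p}.$$
On the other hand, the energy is always at least $2^q\operatorname{Cap}_H(i,i')\ge2\ell(1-O(\varepsilon))$.

By Step 1, it follows that $\sum_y\Delta_y\lesssim\varepsilon\ell$. So at least half of the nodes $y$ have $\Delta_y\lesssim\varepsilon$. Each of them has either $d_y\ge k/2$ or $d_y^{1-p}\lesssim\varepsilon$. Since $q-1=1/(p-1)$, both cases give $d_y=\Omega(\varepsilon^{-1/(p-1)})$. ∎

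### 5.2 Proof of Theorem 1.5 for $p\ge2$

Put $\nu=2^{1-q}<1$. We first show that capacities detect a direct edge.

**Lemma 5.1.** For distinct nodes $u,v,o$ of any weighted graph,
$$\operatorname{Cap}(u,v)\ge\nu\min\{\operatorname{Cap}(u,o),\operatorname{Cap}(v,o)\}+(1-\nu)w_{uv}.$$

*Proof.* By truncation, minimizers for capacities can be taken with values in $[0,1]$. Let $x$ be a minimizer with $x_u=1$ and $x_v=0$, and put $t=x_o$. Let primes refer to the graph without the edge $uv$. Then
$$\mathcal E'(x)\ge\mathcal E'(\max\{x,t\})+\mathcal E'(\min\{x,t\})\ge(1-t)^q\operatorname{Cap}'(u,o)+t^q\operatorname{Cap}'(v,o).$$
To finish, use $\operatorname{Cap}(u,v)=w_{uv}+\mathcal E'(x)$, the bound $(1-t)^q+t^q\ge\nu$, and $\operatorname{Cap}'\ge\operatorname{Cap}-w_{uv}$. ∎

Our gadget is $K_{k,k}$ together with a hub $o$, joined to every other node by a *spoke*. For $\eta\le1/4$, call a weighting of the gadget *$\eta$-weak* if all spokes have weight at least $1/2$ and all other edges have weight in $[0,\eta/k]$. Let $x^u$ be the minimizer for $\operatorname{Cap}(u,o)$ with $x^u_u=1$ and $x^u_o=0$.

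**Lemma 5.2.** In an $\eta$-weak weighting, $x^u_y\le2\eta/k$ for all $y\ne u$. If $u,v\ne o$ are distinct and $w_{uv}=0$, then
$$\operatorname{Cap}(u,v)\le\big(1+O(\eta^2/k)\big)\,2^{-q}\big(\operatorname{Cap}(u,o)+\operatorname{Cap}(v,o)+O(\eta^2/k)\big).$$

*Proof.* Optimality at a node $y\notin\{u,o\}$ gives
$$\tfrac12(x^u_y)^{q-1}\le\sum_{y'\ne o}w_{yy'}\,(x^u_{y'}-x^u_y)_+^{q-1}.$$
At the node $y\notin\{u,o\}$ of largest potential, only $y'=u$ contributes. So all potentials away from $u$ are at most
$$M:=(2\eta/k)^{1/(q-1)}\le2\eta/k,$$
where we used $q\le2$. If $w_{uv}=0$, the right side at $y=v$ is at most $\eta M^{q-1}$. Hence $x^u_v\le2\eta M\le4\eta^2/k$, and the same bound holds for $x^v_u$.

The potential $x^u-x^v$ therefore drops by at least $2(1-4\eta^2/k)$ from $u$ to $v$. We compare its energy with $\mathcal E(x^u)+\mathcal E(x^v)$. On spokes the two gradients have the same sign, so there is no excess. On other edges we use $|t-t'|^q\le|t|^q+4|t'||t|^{q-1}$ for $|t'|\le|t|$.

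* The non-spoke edges at $u$ or $v$ have total weight at most $2\eta$. On each, one gradient is at most $M$ in absolute value and the other at most $1$. Their excess is at most $8\eta M$.
* The remaining non-spoke edges have total weight at most $\eta k$, and both gradients are at most $M$ in absolute value. Their excess is at most $4\eta kM^q=8\eta^2M$.

The total excess is $O(\eta^2/k)$. Rescaling the potential proves the lemma. ∎

Fix a small constant $\kappa=\kappa(p)>0$. Let $G$ be the gadget with spokes of weight $1$ and all other edges of weight $\kappa/k$. By symmetry, $\operatorname{Cap}_G(u,o)$ has a common value $C_0\ge1$. Counting only the energy of $x^u$ on edges at $u$, Lemma 5.2 gives $C_0\ge1+\kappa-4\kappa^2/k$.

Every edge $uv$ of $K_{k,k}$ satisfies
$$\nu C_0+(1-\nu)\kappa/k\ \le\ \operatorname{Cap}_G(u,v)\ \le\ \nu C_0+2\kappa/k .\tag{8}$$
The left inequality is Lemma 5.1. For the right one, use the potential that is $\pm\frac12$ at $u,v$ and zero elsewhere.

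Let $H$ be a $(p,\varepsilon)$-sparsifier of $G$, and suppose $k\le c/\varepsilon$ for a sufficiently small $c=c(p,\kappa)$. All capacities of $G$ are at most $2$, so those of $H$ differ from them by at most $\kappa^2/k$.

We claim that $H$ is $\eta$-weak for $\eta=4\kappa/(1-\nu)$. Lemma 5.1 applied to $H$, together with (8), bounds each non-spoke weight by $\eta/k$. The weighted degree of $u$ is at least $\operatorname{Cap}_H(u,o)\ge1-\kappa^2$. So its spoke has weight at least $1-\kappa^2-\eta\ge1/2$, as claimed.

If an edge $uv$ of $K_{k,k}$ were missing from $H$, Lemma 5.2 would give
$$\operatorname{Cap}_H(u,v)\le\nu C_0+O(\kappa^2/k).$$
For small $\kappa$ this contradicts the left side of (8). Hence $H$ keeps all $k^2$ edges.

Finally, take $k=\lfloor\min\{c/\varepsilon,(n-1)/2\}\rfloor$. Glue $\lfloor(n-1)/(2k)\rfloor$ gadgets at their hubs, and attach any remaining nodes to the hub as leaves. The gadgets meet only at the hub, so they do not affect each other's capacities, either in $G$ or in a subgraph. Every sparsifier thus has $\Omega(nk)=\Omega(n/\varepsilon)$ edges. ∎

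## References

[AB13] H. Avron, C. Boutsidis. Faster subset selection for matrices and applications. *SIAM J. Matrix Anal. Appl.*, 2013. arXiv:1201.0127.

[ACK+16] A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. Woodruff, Q. Zhang. On sketching quadratic forms. ITCS 2016.

[AvL11] M. Alamgir, U. von Luxburg. Phase transition in the family of $p$-resistances. NIPS 2011.

[BSS12] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.*, 2012.

[CGP+18] T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018.

[CLM+15] M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.

[CP15] M. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. STOC 2015.

[DKW15] M. Dinitz, R. Krauthgamer, T. Wagner. Towards resistance sparsifiers. APPROX/RANDOM 2015.

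[GH61] R. Gomory, T. C. Hu. Multi-terminal network flows. *J. SIAM*, 1961.

[Jai01] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica*, 2001.

[JS18] A. Jambulapati, A. Sidford. Efficient $\tilde O(n/\epsilon)$ spectral sketches for the Laplacian and its pseudoinverse. SODA 2018.

[KK21] L. Kalman, R. Krauthgamer. Flow metrics on graphs. arXiv:2112.06916.

[Lew78] D. Lewis. Finite dimensional subspaces of $L_p$. *Studia Math.*, 1978.

[LWZ25] L. C. Lau, R. Wang, H. Zhou. Spectral sparsification by deterministic discrepancy walk. arXiv:2408.06146.

[MMWY22] C. Musco, C. Musco, D. Woodruff, T. Yasuda. Active linear regression for $\ell_p$ norms and beyond. FOCS 2022.

[Pis86] G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. 1206, 1986.

[PSZZ26] R. Peng, S. Sachdeva, P. Zhang, Y. Zhao. Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239.

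[Rot17] T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.*, 2017.

[RR20] V. Reis, T. Rothvoss. Linear size sparsifier and the geometry of the operator norm ball. SODA 2020.

[WY23] D. Woodruff, T. Yasuda. New subset selection algorithms for low rank approximation: offline and online. STOC 2023.

## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 3.4

Let $Q=\mathcal V\cap[-1,1]^k$, and let $z(g)$ be the point of $Q$ nearest to $4g$. This map is odd, Lipschitz and piecewise affine. Call a coordinate *tight* if $|z_i|=1$.

Almost everywhere, the Jacobian of $z$ is $4J(g)$, where $J(g)$ is the orthogonal projection onto the direction space of the smallest face of $Q$ containing $z(g)$. That space consists of the vectors of $\mathcal V$ vanishing on the tight coordinates. So at least $3k/4-\operatorname{tr}J(g)$ coordinates are tight.

Gaussian integration by parts gives
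$$4\,\mathbb E\operatorname{tr}J(g)=\mathbb E\langle g,z(g)\rangle\le\mathbb E\|g\|_1\le k .$$
Hence at least $k/2$ coordinates are tight in expectation. By symmetry, at least $k/4$ coordinates equal $-1$ in expectation. The event $\mathcal A$ that at least $k/8$ coordinates equal $-1$ therefore has probability at least $1/8$.

The Maurey–Pisier inequality [Pis86] states that, for a Lipschitz map $\Psi$, a convex function $\Phi$ and independent standard Gaussians $g,g'$,
$$\mathbb E\Phi\big(\Psi(g)-\mathbb E\Psi(g)\big)\le\mathbb E\Phi\big(\tfrac\pi2\,D\Psi(g)\,g'\big).$$
Since $\mathbb Ez(g)=0$, we obtain
$$\mathbb E\Phi(z(g))\le\mathbb E\Phi(2\pi J(g)g')\le\mathbb E\Phi(2\pi g').$$
The last step is Jensen's inequality: given $g$, the vector $(I-J(g))g'$ is centered and independent of $J(g)g'$. Conditioning on $\mathcal A$ increases the expectation of a nonnegative function by a factor of at most $8$. ∎

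### A.2 Proof of Proposition 1.8

Let $\lambda(s,t)$ be the minimum $s$–$t$ cut value of $G$. For $\emptyset\ne S\subsetneq V$, let $\partial S$ be the set of edges leaving $S$, and put $r(S)=\max_{s\in S,\,t\notin S}\lambda(s,t)$. Consider the polyhedron
$$P=\{y\in\mathbb R_{\ge0}^E:\ y(\partial S)\ge r(S)\text{ for all }S\}.$$
It contains $w$ and contains no line. So the smallest face of $P$ containing $w$ has a vertex $y$, and every constraint that is tight at $w$ is tight at $y$.

Feasibility shows that every $s$–$t$ cut has $y$-weight at least $\lambda(s,t)$. If $S$ is a minimum $s$–$t$ cut of $G$, then $\lambda(s,t)=w(\partial S)\ge r(S)\ge\lambda(s,t)$. Its constraint is thus tight at $w$, and so $y(\partial S)=\lambda(s,t)$. Hence the weights $y$ preserve all minimum cut values.

Jain's uncrossing lemma [Jai01] applies to requirements $r$ of this form. It states that the incidence vectors of the tight cuts, restricted to the support of $y$, are spanned by those of a laminar family of tight sets. A laminar family on $n$ points defines at most $2n-3$ distinct nontrivial cuts. Since $y$ is a vertex, the tight cut vectors have full rank on its support, so the support has at most $2n-3$ edges. ∎
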